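\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lm}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\Sol}{\mathfrak{S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\title{Finiteness and Universality in the Prescribed Curvature Problem for Discrete Conformality on Spherical Cone-Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

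\begin{abstract}
Izmestiev, Prosanov and Wu conjectured that a discrete conformal class may contain several spherical cone-metrics with the same discrete curvature, but only finitely many up to M\"obius transformations. We prove the first conjecture and disprove the second on every closed oriented surface. In fact, every compact real algebraic set occurs as a union of components of a set of solutions. We also show that finiteness fails only for an arithmetic reason. It holds in every class if the curvatures satisfy no integer relation from an explicit list, and it holds for every curvature if the edge lengths satisfy no multiplicative relation from another such list.
\end{abstract}

\section{Introduction}

\subsection{Counting metrics with prescribed curvature}

How many metrics of constant curvature with given cone angles does a conformal class contain? Let $S$ be a closed connected oriented surface and let $V\subset S$ be a non-empty finite set with $|V|>\chi(S)$. A \emph{spherical cone-metric} $d$ on $(S,V)$ has curvature $1$ outside $V$ and a conical point of some total angle $\omega_v(d)>0$ at each $v\in V$. Its \emph{discrete curvature} is the vector $\kappa(d)\in\R^V$ with entries $2\pi-\omega_v(d)$. Euclidean and hyperbolic cone-metrics are defined in the same way.

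In the hyperbolic and Euclidean cases, every discrete curvature permitted by the Gauss--Bonnet formula is attained exactly once in each conformal class, up to scaling in the Euclidean case \cite{Hei,McO,Tro}. Luo and Tian \cite{LT} proved uniqueness for spherical metrics on the 2-sphere with all cone angles less than $2\pi$. For larger angles there may be several solutions \cite{BDM}, and some solutions come in families obtained by composing the developing map with M\"obius transformations. A well-known conjecture says that there are finitely many solutions modulo these families; see the survey \cite{Ere}. On the 2-sphere there are counting or finiteness results when all angles are multiples of $2\pi$ \cite{Sch}, when all but three are \cite{ET}, and when there are four cone-points \cite{Ere4}.

This paper is about the same question in discrete conformal geometry.

\subsection{The discrete problem}

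Suppose that $d$ is glued from convex spherical triangles along a triangulation $\T$ with vertex set $V$. For $u\in\R^V$ the \emph{vertex scaling} $u*d$ on $\T$ is the metric whose edge lengths are given by
\begin{equation}\label{scaling}
\sin\frac{l_e(u*d)}{2}=\exp\Big(\frac{u_v+u_w}{2}\Big)\sin\frac{l_e(d)}{2},\qquad e=vw,
\end{equation}
provided that these lengths again define convex triangles. Vertex scaling was introduced by Luo \cite{Luo} for Euclidean metrics and was carried over to the other geometries in \cite{BPS,BSS}. The \emph{discrete conformal class} $\Cl(d)$ consists of the metrics that can be reached from $d$ by finitely many vertex scalings, each performed on a triangulation that is Delaunay before and after the scaling. We study the set of solutions
$$\Sol(d,\kappa)=\{d'\in\Cl(d):\kappa(d')=\kappa\}.$$

The Euclidean and hyperbolic versions of this set were determined in \cite{GLSW,GGLSW}, and the answers agree with the smooth ones. Izmestiev, Prosanov and Wu found the counterpart of the Luo--Tian theorem.

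\begin{thm}[\cite{IPW}]
Let $S$ be the 2-sphere and $\kappa\in(0,2\pi)^V$. If $2\max_v\kappa_v<\sum_v\kappa_v<4\pi$, then $\Sol(d,\kappa)$ is a single point. Otherwise it is empty.
\end{thm}

For general $\kappa$ they made two conjectures \cite[Section 1.2]{IPW}. The first is that there are examples of global and of local non-rigidity that are not caused by M\"obius transformations. The second is that, apart from M\"obius transformations, the number of solutions is finite. Recently Liu and Xu \cite{LX} considered the 2-sphere with $2\pi<\sum_v\kappa_v<4\pi$ and $2\max_v\kappa_v<\sum_v\kappa_v$. They proved that solutions exist, and that their number is finite and odd if $\kappa$ is a regular value of the curvature map on the given class. We are not aware of other progress on the two conjectures.

We settle both of them. Our first theorem says that infinitely many solutions require two separate coincidences, one in the curvature and one in the class. Every triangulation of $(S,V)$ has $N=3(|V|-\chi(S))$ edges. Put
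$$B=144^N.$$
Here and below, in a sum or product over the edges $e\ni v$, a loop at $v$ is counted twice.

\begin{dfn}\label{res}
A \emph{resonance of $\kappa\in\R^V$} is a non-zero vector $k\in\Z^V$ with $|k_v|\le B$ such that
$$\sum_{v\in V}k_v\kappa_v\in\pi\Z.$$
A \emph{resonance of a class $\Cl(d)$} consists of a Delaunay triangulation $\T$ of some $d'\in\Cl(d)$ and a non-zero vector $m\in\Z^{E(\T)}$ with $|m_e|\le2B$ such that
$$\sum_{e\ni v}m_e=0\ \text{ for all }v\in V,\qquad\prod_{e\in E(\T)}\Big(\sin\frac{l_e(d')}{2}\Big)^{m_e}=1.$$
\end{dfn}

Let $\tau(d)$ be the number of triangulations that are Delaunay for some metric in $\Cl(d)$. It is known to be finite. M\"obius equivalence is defined precisely in Definition~\ref{mobdef}.

\begin{thm}\label{finite}
(a) If $\kappa$ has no resonance, then for every $d$ the set $\Sol(d,\kappa)$ has at most $B\tau(d)$ elements.

(b) If $\Cl(d)$ has no resonance, then for every $\kappa$ the set $\Sol(d,\kappa)$ consists of at most $B\tau(d)$ M\"obius equivalence classes.
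\end{thm}

There is no restriction on the genus, on the area or on the size of the angles, and $\kappa$ may be a critical value. Sard's theorem gives, for each class, some null set of curvatures outside which the solutions are isolated, but that set is unknown and varies with the class. The exceptional set in (a) is an explicit locally finite union of hyperplanes, the same for all classes. For instance, (a) applies whenever $\pi$ and the $\kappa_v$ are linearly independent over $\mathbb Q$. Similarly, the exceptional classes in (b) form a null set that does not depend on $\kappa$ (Remark~\ref{null}).

When both resonances are present, the finiteness conjecture fails, and the set of solutions can be arbitrarily complicated. Call two subsets of real-analytic manifolds \emph{isomorphic} if there is a bijection between them which, together with its inverse, is locally the restriction of an analytic map.

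\begin{thm}\label{universal}
Let $S$ be any closed connected oriented surface and let $Z\subset\R^r$ be a non-empty compact real algebraic set. Then there exist $V$, $d$ and $\kappa$ such that $Z$ is isomorphic to a union of connected components of $\Sol(d,\kappa)$. The metrics in these components have holonomy dense in $SO(3)$, and no two of them are M\"obius equivalent.
\end{thm}

By the Nash--Tognoli theorem \cite{Tog}, every closed smooth manifold is diffeomorphic to a non-singular real algebraic set. So every closed connected manifold is a component of a set of solutions, already on the 2-sphere. A reader who only wants to see a counterexample will find one with 13 cone-points in Section~\ref{example}.

Theorem~\ref{universal} also proves the first conjecture. Our last theorem shows that non-uniqueness does not need a resonance, and that the factor $B$ in Theorem~\ref{finite} has the right order of growth as a bound for the number of solutions on one triangulation.

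\begin{thm}\label{many}
For every $S$ and every $n\ge1$ there exist a set $V$ with $|V|\le9n+7$ and a non-empty open set of pairs $(d,\kappa)$ for which $\Sol(d,\kappa)$ contains $2^n$ metrics that share a Delaunay triangulation and are pairwise not M\"obius equivalent.
\end{thm}

To prove Theorem~\ref{finite}, we write the problem as a polynomial system in the conformal factors and in the dihedral angles of the ideal cone-polyhedra of \cite{IPW}. Infinitely many solutions give a complex curve. At a point at infinity of this curve, the Steinberg relation for the tame symbol yields one equation in $\C^*$. Its modulus is a resonance of the class, and its argument is a resonance of the curvature. This use of the tame symbol is modelled on the roots of unity theorem of Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS}. Valuations were applied to flexible polyhedra by Connelly, Sabitov and Walz \cite{CSW}. The closest analogue of part (b) is the rigidity of Euclidean polyhedra with rationally independent edge lengths \cite{Ale}, which rests on the constancy of the Dehn invariant proved by Gaifullin and Ignashchenko \cite{GI}.

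Theorem~\ref{universal} belongs to the family of universality theorems that goes back to Kempe \cite{Kem} and to Kapovich and Millson \cite{KM}. We encode $Z$ by a linkage using Kempe's contraparallelograms, and we let signals cross through parallelograms, as is also done in \cite{ADDELS}. The linkage gives a self-intersecting ideal polyhedral disk in $\Hy^3$. The main step turns an arbitrary disk of this kind into a Delaunay triangulated spherical cone-metric without changing its local deformations.

We also mention that Ma and Schlenker \cite{MS} disproved global rigidity for inversive distance circle packings on the sphere, and that Lam and Lutz \cite{LL} study locally convex ideal polyhedral surfaces with a prescribed cusp-metric.

One question remains open. In all our counterexamples some cone angles are multiples of $2\pi$. We do not know whether finiteness can fail for a resonant curvature without such angles.

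\section{Preliminaries}

\subsection{Cone-metrics and semi-ideal tetrahedra}

Triangulations of $(S,V)$ may have loops and multiple edges, and they are considered up to isotopy fixing $V$. A spherical triangle is \emph{convex} if it is non-degenerate and lies in an open hemisphere. Let $\M(\T)$ be the set of spherical cone-metrics glued from convex triangles along $\T$. The edge lengths identify it with an open subset of $\R^{E(\T)}$. These sets are the charts of a manifold \cite[Section 2.1]{IPW}, and all our metrics belong to it. The triangulation $\T$ is \emph{Delaunay} for $d\in\M(\T)$ if, whenever two adjacent triangles are laid out on $\Sp^2$, the open circumdisk of each misses the vertices of the other.

Regard $\Sp^2$ as the boundary of the ball model of $\Hy^3$ with center $o$. A convex triangle $T\subset\Sp^2$ and the point $o$ span a tetrahedron with three ideal vertices. Let $l_1,l_2,l_3$ be the sides of $T$ and let $\omega_1,\omega_2,\omega_3$ be the opposite angles. Let $\alpha_j=\alpha_{T,j}\in(0,\pi)$ be the dihedral angle of the tetrahedron at the line joining the ends of the $j$-th side. The dihedral angles at the edges through $o$ are the $\omega_j$, and the three dihedral angles at an ideal vertex add up to $\pi$. Hence, up to permutation of the indices,
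\begin{equation}\label{angles}
\alpha_2+\alpha_3=\pi-\omega_1,\qquad\alpha_1=\frac{\pi+\omega_1-\omega_2-\omega_3}{2},\qquad\alpha_1+\alpha_2+\alpha_3=\pi-\frac{\area(T)}{2}.
\end{equation}
All these numbers lie in $(0,\pi)$.

\begin{lm}\label{halfside}
Put $z_j=\exp(2i\alpha_j)$. Then none of $z_j$, $z_jz_{j'}$ for $j\ne j'$, and $z_1z_2z_3$ equals $1$, and
$$\sin^2\frac{l_1}{2}=\frac{(1-z_1)(1-z_1z_2z_3)}{(1-z_1z_2)(1-z_1z_3)}.$$
\end{lm}

\begin{proof}
The first claim follows from (\ref{angles}). With $\sigma=(\omega_1+\omega_2+\omega_3)/2$, the half-side formula of spherical trigonometry and (\ref{angles}) give
$$\sin^2\frac{l_1}{2}=\frac{-\cos\sigma\cos(\sigma-\omega_1)}{\sin\omega_2\sin\omega_3}=\frac{\sin(\alpha_1+\alpha_2+\alpha_3)\sin\alpha_1}{\sin(\alpha_1+\alpha_3)\sin(\alpha_1+\alpha_2)}.$$
Now use $1-e^{2i\theta}=-2ie^{i\theta}\sin\theta$. The phase factors cancel.
\end{proof}

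For $d\in\M(\T)$ and $e\in E(\T)$, let $\alpha_e$ be the sum of the two angles $\alpha_{T,j}$ on the two sides of $e$. Adding the first identity of (\ref{angles}) over the corners at $v$ gives $\omega_v=\pi\deg v-\sum_{e\ni v}\alpha_e$. Thus
\begin{equation}\label{vertex}
\prod_{e\ni v}\exp(2i\alpha_e)=\exp(2i\kappa_v).
\end{equation}

\subsection{Discrete conformal classes}

We need the following results of \cite{IPW}. Part (a) is contained in Lemmas 2.7 and 2.25 there, and part (b) in Lemma 2.28 and Remark 2.29. Part (c) is Corollary 2.18, which is deduced from a theorem of Akiyoshi \cite{Aki}.

\begin{thm}[\cite{IPW}]\label{known}
(a) Every $d\in\M(\T)$ has a Delaunay triangulation. The triangulation $\T$ is Delaunay for $d$ if and only if $\alpha_e\le\pi$ for all $e$. In this case the Delaunay triangulations of $d$ are the triangulations containing all edges of $\T$ with $\alpha_e<\pi$.

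(b) Let $\T$ be Delaunay for both $d$ and $d'$. Then $d'\in\Cl(d)$ if and only if $d'=u*d$ on $\T$ for some $u\in\R^V$.

(c) The number $\tau(d)$ is finite.
\end{thm}

The factor $u$ in (b) depends analytically on $d'$, because the three equations (\ref{scaling}) for one triangle can be solved for the values of $u$ at its corners.

\begin{rmk}\label{null}
A class is determined by a hyperbolic cusp-metric on $S\setminus V$. On a Delaunay triangulation, the numbers $a_e=2\log\sin(l_e/2)$ are its Penner coordinates for a suitable choice of horocycles \cite[Section 2.5]{IPW}. The first condition on $m$ in Definition~\ref{res} says that $\sum m_ea_e$ does not depend on the horocycles, and the second says that it vanishes. So the resonant classes lie in countably many analytic hypersurfaces of the Teichm\"uller space.
\end{rmk}

We call $\T$ \emph{strictly Delaunay} for $d$ if all $\alpha_e<\pi$. In this case we call $d$ \emph{non-degenerate} if the map $u\mapsto\kappa(u*d)$ has invertible differential at $u=0$. Both conditions are open.

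\begin{lm}\label{base}
For every $\T$ there is a non-degenerate metric in $\M(\T)$ with all $\alpha_{T,j}<\pi/2$.
\end{lm}

\begin{proof}
Make all triangles equilateral, with side $l$ and angle $\theta\in(\pi/3,\pi)$. Then $\alpha_{T,j}=(\pi-\theta)/2$. Under vertex scaling we have $dl_1=\tan(l/2)(du_2+du_3)$. By the cosine law, $d\omega_1$ is a positive multiple of $dl_1-\cos\theta\,(dl_2+dl_3)$. Summing over the corners at $v$, we find that $d\omega_v$ is a positive multiple of
$$\sum_{e=vw\ni v}\big((1-\cos\theta)\,du_w-\cos\theta\,du_v\big).$$
The determinant of these linear forms is a polynomial in $\cos\theta$ that does not vanish at $\cos\theta=1$. So all but finitely many $\theta$ will do.
\end{proof}

\subsection{M\"obius equivalence}

Lift $\T$ to the universal cover of $S\setminus V$ and lay out the triangles of $d\in\M(\T)$ on $\Sp^2$, preserving the orientation. This gives a map $f$ from the lifted vertices to $\Sp^2$, which depends only on $d$, up to a rotation. It is equivariant under the \emph{holonomy} $\rho:\pi_1(S\setminus V)\to SO(3)$. M\"obius transformations are always orientation-preserving.

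\begin{dfn}\label{mobdef}
Metrics $d$ and $d'$ are \emph{M\"obius equivalent} if they have a common Delaunay triangulation and $f'=M\circ f$ for a M\"obius transformation $M$.
\end{dfn}

In the language of \cite{IPW}, one moves the apex of the cone-polyhedron and keeps its boundary in place. Equivalent metrics have the same angles $\alpha_e$, and hence the same Delaunay triangulations. So this is an equivalence relation.

\begin{lm}\label{mobius}
(a) Let $\T$ be Delaunay for $d$ and for $d'=u*d$. If $\alpha_e(d)=\alpha_e(d')$ for all $e$, then $d$ and $d'$ are M\"obius equivalent.

(b) Let $d\in\M(\T)$, and suppose that the cone angles at both ends of some edge are irrational multiples of $\pi$. Then the holonomy of $d$ is dense in $SO(3)$, and $d$ is M\"obius equivalent only to itself.
\end{lm}

\begin{proof}
(a) Lay out the two triangles at an edge $e$, and send the ends of $e$ to $0$ and $\infty$ by a M\"obius transformation. The other two vertices go to some $\zeta,\zeta'\in\C$. With the order dictated by the orientation, $\zeta'/\zeta$ has argument $\alpha_e$. Its modulus is the alternating product of the chords $2\sin(l/2)$ of the four outer sides, which is invariant under (\ref{scaling}). So $\zeta'/\zeta$ is the same for $d$ and $d'$. Hence the M\"obius transformation that takes $f$ to $f'$ on one lifted triangle does so on its neighbours, and therefore everywhere.

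(b) The edge is shorter than $\pi$, so the holonomy contains rotations of infinite order about two different axes. They generate a dense subgroup. If $f'=M\circ f$, then $\rho'=M\rho M^{-1}$, so $\rho$ fixes the point $M^{-1}(o)\in\Hy^3$. By density this point is $o$. Thus $M$ is a rotation, and $d'$ has the same edge lengths as $d$.
\end{proof}

\subsection{The light cone}

On $\R\times\R^3$ we use the form $\langle(t,\xi),(t',\xi')\rangle=(tt'-\xi\cdot\xi')/2$. Let $L$ be the set of null vectors with $t>0$. Each $p\in L$ can be written uniquely as $p=(1,f)/x$ with $x>0$ and $f\in\Sp^2$. We call $f$ the \emph{direction} of $p$. If the directions of $p$ and $p'$ are at spherical distance $l$, then
\begin{equation}\label{product}
\sin^2\frac l2=xx'\langle p,p'\rangle.
\end{equation}
Every M\"obius transformation is induced by a Lorentz transformation preserving $L$. Three vectors of $L$ with distinct directions span a subspace of signature $(+,-,-)$. Four such vectors are linearly dependent if and only if their directions lie on a circle.

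For $\zeta\in\C$ put
$$\widehat\zeta=(|\zeta|^2+1,\,2\operatorname{Re}\zeta,\,2\im\zeta,\,|\zeta|^2-1),\qquad\widehat\infty=(1,0,0,1).$$
The vectors $\widehat\zeta$ are exactly the $p\in L$ with $\langle p,\widehat\infty\rangle=1$, and $\langle\widehat\zeta,\widehat\eta\rangle=|\zeta-\eta|^2$. Euclidean motions of $\C$ are induced by Lorentz transformations fixing $\widehat\infty$.

\section{Proof of Theorem~\ref{finite}}

\subsection{Outline of the proof}

Fix $d$, $\kappa$, and a triangulation $\T$ that is Delaunay for some $d^0\in\Cl(d)$. Put $c_e=\sin^2(l_e(d^0)/2)$. Let $\Sol_\T$ be the set of metrics in $\Sol(d,\kappa)$ for which $\T$ is Delaunay. It is enough to prove the two statements for $\Sol_\T$, with the bound $B$.

Introduce a complex variable $x_v$ for each vertex, and a complex variable $z_{T,j}$ for each side of each triangle. Write $z_e$ for the product of the two variables on the two sides of $e$. Whenever $e=vw$ is a side of a triangle whose variables are $z_1,z_2,z_3$, with $z_1$ belonging to this side, we impose
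\begin{equation}\label{sys1}
c_ex_vx_w(1-z_1z_2)(1-z_1z_3)=(1-z_1)(1-z_1z_2z_3).
\end{equation}
For each vertex we impose
\begin{equation}\label{sys2}
\prod_{e\ni v}z_e=\exp(2i\kappa_v).
\end{equation}
Let $Y$ be the set of solutions of this system at which no variable and no factor in (\ref{sys1}) vanishes.

By Theorem~\ref{known}(b), a metric in $\Sol_\T$ has the form $u*d^0$. By Lemma~\ref{halfside} and (\ref{vertex}), it gives a point of $Y$ with
$$x_v=\exp(u_v),\qquad z_{T,j}=\exp(2i\alpha_{T,j}),\qquad z_e=\exp(2i\alpha_e).$$

By a \emph{curve in $Y$} we mean a compact connected Riemann surface $\Sigma$ with meromorphic functions $x_v$, $z_{T,j}$ that map all but finitely many points of $\Sigma$ into $Y$. The theorem follows from two lemmas.

\begin{lm}\label{bezout}
The set $Y$ has at most $B$ irreducible components. If a Laurent monomial $F$ in the variables is non-constant on one of them, then $F$ is non-constant on a curve in $Y$ on which all $x_v$ and $z_{T,j}$ have degree at most $B$.
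\end{lm}

\begin{lm}\label{tame}
Let $P$ be any point of a curve $\Sigma$ in $Y$. Put $k_v=\ord_Px_v$ and $m_e=\ord_Pz_e$. Then
$$\sum_vk_v\kappa_v\in\pi\Z,\qquad\prod_ec_e^{m_e}=1,\qquad\sum_{e\ni v}m_e=0\ \text{ for all }v.$$
\end{lm}

\begin{proof}[Proof of Theorem~\ref{finite}]
(a) Suppose that some $x_v$ is non-constant on a component of $Y$. Then it has a zero $P$ on the curve given by Lemma~\ref{bezout}. The vector $k$ at $P$ is non-zero and has entries bounded by $B$. By Lemma~\ref{tame} it is a resonance of $\kappa$, which is a contradiction. So the vector $(x_v)$ takes at most $B$ values on $Y$. A metric in $\Sol_\T$ is determined by this vector.

(b) Suppose that some $z_e$ is non-constant on a component of $Y$. In the same way we get a non-zero vector $m$ with entries bounded by $2B$, and it is a resonance of $\Cl(d)$. So the vector $(z_e)$ takes at most $B$ values on $Y$. On $\Sol_\T$ we have $\alpha_e\in(0,\pi]$, so $z_e$ determines $\alpha_e$. By Lemma~\ref{mobius}(a), there are at most $B$ equivalence classes in $\Sol_\T$.
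\end{proof}

\begin{rmk}
The argument also restricts the solutions for resonant $\kappa$. Let $R\subset\R^V$ be the span of the resonances of $\kappa$. If $q\in\Z^V$ is orthogonal to $R$, then $\prod x_v^{q_v}$ has no zeros on the curves of Lemma~\ref{bezout}, so it is constant on each component of $Y$. Hence the conformal factors of the metrics in $\Sol_\T$ lie in at most $B$ translates of $R$. In particular, $\dim\Sol(d,\kappa)\le\dim R$.
\end{rmk}

\subsection{Curves of bounded degree}

\begin{proof}[Proof of Lemma~\ref{bezout}]
There are $2N$ equations (\ref{sys1}), each of degree $6$. The equation (\ref{sys2}) has degree $2\deg v\le2^{\deg v}$, and $\sum_v\deg v=2N$. So the product of all the degrees is at most $6^{2N}2^{2N}=B$. By the B\'ezout inequality \cite[Example 12.3.1]{Ful}, the degrees of the irreducible components of the zero set add up to at most $B$. Since $Y$ is Zariski open in the zero set, it has at most $B$ components, each of degree at most $B$.

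Let $F$ be non-constant on a component $Y'$. Choose a smooth point $y\in Y'$ and a vector $\xi\in T_yY'$ with $dF(\xi)\ne0$. Take an affine subspace through $y$ of codimension $\dim Y'-1$ that meets $T_yY'$ exactly in the line spanned by $\xi$. Near $y$ it cuts $Y'$ in a smooth curve tangent to $\xi$. This is a piece of an irreducible algebraic curve of degree at most $B$, on which $F$ is non-constant. Let $\Sigma$ be the normalization of its projective closure. The level sets of a non-constant coordinate are hyperplane sections, so each coordinate has degree at most $B$ on $\Sigma$.
\end{proof}

\subsection{The tame symbol}

For non-zero meromorphic functions $g,h$ on $\Sigma$ with orders $a,b$ at $P$, the \emph{tame symbol} is
$$(g,h)=(-1)^{ab}\,\frac{g^b}{h^a}(P)\in\C^*.$$
It is multiplicative in each argument. For a constant $c$ we have $(c,h)=c^b$ and $(g,c)=c^{-a}$. It also satisfies the Steinberg relation
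\begin{equation}\label{steinberg}
(1-h,h)=1\qquad\text{for }h\not\equiv0,1.
\end{equation}
Indeed, this is immediate if $h$ is finite at $P$. If $h$ has a pole, then $a=b$ and $(1-h)/h$ equals $-1$ at $P$, so the symbol is $(-1)^{b^2+b}=1$.

\begin{proof}[Proof of Lemma~\ref{tame}]
Put $s_e=c_ex_vx_w$ for $e=vw$. Consider a triangle with variables $z_1,z_2,z_3$, and let $s_1,s_2,s_3$ be the functions $s_e$ of its sides. No factor of (\ref{sys1}) vanishes identically on $\Sigma$. We express each $s_j$ from (\ref{sys1}) and collect the symbols with the same first argument:
$$\prod_{j=1}^3(s_j,z_j)=(1-z_1z_2z_3,\,z_1z_2z_3)\prod_{j=1}^3(1-z_j,\,z_j)\prod_{j<j'}(1-z_jz_{j'},\,z_jz_{j'})^{-1}.$$
By (\ref{steinberg}) this equals $1$. Multiply over all triangles and use (\ref{sys2}):
$$1=\prod_e(s_e,z_e)=\prod_e(c_e,z_e)\prod_v\Big(x_v,\prod_{e\ni v}z_e\Big)=\prod_ec_e^{m_e}\cdot\exp\Big(-2i\sum_vk_v\kappa_v\Big).$$
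The first factor on the right is a positive real number and the second has modulus one. So both equal $1$, which gives the first two claims. The third follows by taking orders in (\ref{sys2}).
\end{proof}

\section{Proofs of Theorems~\ref{universal} and~\ref{many}}

\subsection{Outline of the proofs}

Both proofs start from an ideal polyhedral disk in $\Hy^3$, with no convexity or embeddedness assumption.

\begin{dfn}
A \emph{cap} is a triangulated closed disk $D$ whose boundary consists of three vertices $v_1,v_2,v_3$ and three edges. Multiple edges are allowed. A \emph{realization} of $D$ assigns a vector $p_v\in L$ to each vertex so that adjacent vertices get distinct directions.
\end{dfn}

Given a realization $p^0$, let $X$ be the manifold of realizations that agree with $p^0$ at $v_1,v_2,v_3$. Define
$$\Lambda:X\to\R^{E(D)},\qquad\Lambda(p)_e=\langle p_v,p_w\rangle\ \text{ for }e=vw.$$
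A \emph{fiber} will always mean a fiber of $\Lambda$. If vectors of $L$ are viewed as horospheres, then a fiber consists of the ideal polyhedral disks with a given boundary and given edge lengths. We call $p$ \emph{infinitesimally rigid} if $d\Lambda$ is injective at $p$.

\begin{lm}\label{transfer}
Let $D$ be a cap with $n$ interior vertices and a realization $p^0$, and let $S$ be any closed connected oriented surface. Then there exist a triangulation $\T$ of $(S,V)$ with $|V|\le9n+7$, a vector $\kappa\in\R^V$, an open neighbourhood $X'\subset X$ of $p^0$, and an analytic map $\Theta:X'\to\M(\T)$ such that the following holds for all $p\in X'$.

(a) The metric $\Theta(p)$ has curvature $\kappa$, the triangulation $\T$ is strictly Delaunay for it, and the hypothesis of Lemma~\ref{mobius}(b) holds.

(b) The set $X'\cap\Lambda^{-1}(\Lambda(p))$ is mapped by $\Theta$ isomorphically onto an open subset of $\Sol(\Theta(p),\kappa)$.

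(c) If $p$ is infinitesimally rigid, then $\Theta(p)$ is non-degenerate.
\end{lm}

\begin{lm}\label{linkage}
For every non-empty compact real algebraic set $Z$ there exist $D$ and $p^0$ such that each neighbourhood of $p^0$ in $X$ contains a set that is isomorphic to $Z$ and is open in a fiber.
\end{lm}

\begin{lm}\label{stacked}
For every $n$ there exist a cap $D$ with $n$ interior vertices and a realization $p^0$ such that each neighbourhood of $p^0$ in $X$ contains $2^n$ infinitesimally rigid realizations from one fiber.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{universal}]
Apply Lemma~\ref{transfer} to the cap of Lemma~\ref{linkage}. Let $K\subset X'$ be isomorphic to $Z$ and open in a fiber, and let $d\in\Theta(K)$. Then $\Theta(K)$ is isomorphic to $Z$, and it is compact and open in $\Sol(d,\kappa)$. So it is a union of components. The remaining claims follow from Lemma~\ref{mobius}(b).
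\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Lemmas~\ref{transfer} and~\ref{stacked} give $2^n$ distinct non-degenerate metrics of the form $u*d$ with curvature $\kappa$. Here $d$ is one of them, and $\T$ is strictly Delaunay for all of them. By the two parts of Lemma~\ref{mobius}, their vectors $(\alpha_e)$ are pairwise distinct. By the implicit function theorem, each of these solutions of the equation $\kappa(u*d)=\kappa$ persists under small changes of $d$ and $\kappa$. The triangulation stays strictly Delaunay and the vectors $(\alpha_e)$ stay distinct, so the solutions remain pairwise inequivalent.
\end{proof}

\subsection{From caps to cone-metrics}

We will use one observation twice. Suppose that $p_a,p_b,p_c,p_q\in L$ are linearly independent. A vector tangent to $L$ at $p_q$ is orthogonal to $p_q$. If it is also orthogonal to $p_a,p_b,p_c$, then it is zero. Hence
\begin{equation}\label{tripod}
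\langle\,\cdot\,,p_a\rangle,\ \langle\,\cdot\,,p_b\rangle,\ \langle\,\cdot\,,p_c\rangle\ \text{ are local coordinates on $L$ near $p_q$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{transfer}]
Throughout we write $p_v=(1,f_v)/x_v$.

\medskip
\emph{Step 1: a rigid base.} Choose a triangulation $\T_0$ of $S$ with exactly three vertices $v_1,v_2,v_3$ and with a face $T_0=v_1v_2v_3$. On the sphere take a doubled triangle. In positive genus start from a one-vertex triangulation, insert a vertex into a face, and insert another vertex into one of the new faces. By Lemma~\ref{base}, there is a non-empty open set of non-degenerate metrics $d_0\in\M(\T_0)$ with all $\alpha_{T,j}<\pi/2$.

Identify $\partial D$ with $\partial T_0$ and orient $D$ accordingly. Place the triangle $T_0$ of $d_0$ on $\Sp^2$, preserving the orientation. Apply a Lorentz transformation to all realizations so that the directions $f_{v_j}$ become the vertices of this triangle. This does not affect $\Lambda$.

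We may assume that for $p^0$ no triangle of $D$ has its three directions on a great circle. Indeed, this says that $o$ avoids finitely many planes in $\Hy^3$. It can be achieved by a M\"obius transformation close to the identity, with the corresponding small change of the sides of $T_0$ in $d_0$. This condition is open in $d_0$, and the curvature map is a submersion at $d_0$. So we may also assume that $\kappa_{v_1}(d_0)$ and $\kappa_{v_2}(d_0)$ are irrational multiples of $\pi$.

\medskip
\emph{Step 2: making the cap Delaunay.} In this step we work with $p^0$. Call a triangle $abc$ of $D$, with vertices listed according to the orientation, \emph{positive} or \emph{negative} according to the sign of $\det(f_a,f_b,f_c)$.

To \emph{star} this triangle, choose a point $s$ in the interior of the convex spherical triangle $f_af_bf_c$, insert a new vertex $q$ joined to $a,b,c$, and put $p^0_q=(1,-s)$. The vector $s$ is a positive combination of $f_a,f_b,f_c$. So the three new triangles have the sign opposite to that of $abc$, and $f_a,f_b,f_c,f_q$ span a tetrahedron with $o$ in its interior. In particular, $p^0_a,p^0_b,p^0_c,p^0_q$ are linearly independent.

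First star every positive triangle. Now all triangles are negative. Then star every triangle, choosing $s$ so that it divides $f_af_bf_c$ into three triangles of area less than $\pi$. This is possible because the whole area is less than $2\pi$: take the end of the arc from $f_a$ that halves the area, and push it slightly inside. We obtain a cap $D'$ in which all triangles are positive.

Consider the convex spherical triangles spanned by the directions of the faces of $D'$, and their angles $\alpha_{T,j}$. Let $abq$ be a face, where $q$ was added in the second round. If $f_af_bs$ has angles $\theta_a,\theta_b,\theta_s$, then $f_af_bf_q$ has angles $\pi-\theta_a,\pi-\theta_b,\theta_s$. By (\ref{angles}), its dihedral angle at the side $ab$ equals
\begin{equation}\label{acute}
\frac{\theta_a+\theta_b+\theta_s-\pi}{2}=\frac{\area(f_af_bs)}{2}<\frac\pi2.
\end{equation}
For the edge $e=aq$, the sum $\alpha_e$ is a dihedral angle of the ideal tetrahedron $f_af_bf_cf_q$, since this tetrahedron contains $o$. So $\alpha_e<\pi$.

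Extend each $p\in X$ near $p^0$ to the new vertices, one at a time, by requiring that the three products along the edges created with $q$ keep the values they have for $p^0$. By (\ref{tripod}), the extension exists, is locally unique, and is analytic in $p$. Therefore, near $p^0$, it maps each fiber for $D$ isomorphically onto an open subset of a fiber for $D'$. By (\ref{tripod}) again, it preserves infinitesimal rigidity. So it is enough to prove (a)--(c) for $D'$. From now on $X$ and $\Lambda$ refer to $D'$.

\medskip
\emph{Step 3: the map $\Theta$.} Let $\T$ be obtained from $\T_0$ by replacing $T_0$ with $D'$. The cap $D$ has $2n+1$ triangles, and each received at most four new vertices. So $|V|\le3+n+4(2n+1)=9n+7$.

Let $X'$ be a small connected open neighbourhood of $p^0$. For $p\in X'$ define $\Theta(p)$ as follows. An edge $vw$ of $D'$ gets as its length the spherical distance between $f_v$ and $f_w$, and an edge of $\T_0$ keeps its length in $d_0$. The two rules agree on $\partial T_0$. Each edge of $\T$ was either created in the second round of starring or has angles less than $\pi/2$ on both sides, by (\ref{acute}) and the choice of $d_0$. So $\T$ is strictly Delaunay.

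All triangles of $D'$ are positive, so $f$ is a development of $D'$ on $\Sp^2$. Hence the total angle at an interior vertex of $D'$ is a multiple of $2\pi$, and the total angle of $D'$ at $v_j$ is congruent modulo $2\pi$ to the angle of $T_0$. By continuity, the curvature $\kappa$ of $\Theta(p)$ does not depend on $p$. It satisfies
\begin{equation}\label{congr}
\kappa_{v_j}\equiv\kappa_{v_j}(d_0),\qquad\kappa_v\equiv0\ \text{ for all other }v\pmod{2\pi}.
\end{equation}
Lemma~\ref{mobius}(b) applies to the edge $v_1v_2$. This proves (a).

\medskip
\emph{Step 4: recovering the realization.} For $d'\in\M(\T)$, lay out the triangles of $D'$ on $\Sp^2$ along a fixed spanning tree of the dual graph. Put $v_1$ at $f_{v_1}$, with the boundary edge $v_1v_2$ pointing towards $f_{v_2}$. Fix one corner at each vertex $v$, and let $F_v(d')$ be its position. The map $F$ is analytic. The positions of two corners at the same vertex differ by the holonomy of a fixed loop in the punctured disk. This holonomy is a product of a bounded number of rotations by the angles $\pm\kappa_w(d')$, where $w$ is an interior vertex. By (\ref{congr}), the two positions differ by $O(|\kappa(d')-\kappa|)$.

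Fix $p\in X'$ and put $d=\Theta(p)$. For $d'=u*d$ consider the vectors
\begin{equation}\label{inverse}
p'_v=\frac{(1,F_v(d'))}{x_v\exp(u_v)}.
\end{equation}
If $\tilde p\in X'$ is in the fiber of $p$, then (\ref{product}) shows that $\Theta(\tilde p)=u*d$ with $\exp(u_v)=\tilde x_v/x_v$. Here $u_{v_j}=0$, so (\ref{scaling}) also holds on the edges of $\T_0$. Thus $\Theta(\tilde p)\in\Sol(d,\kappa)$, and (\ref{inverse}) recovers $\tilde p$ analytically from $\Theta(\tilde p)$. So $\Theta$ maps $X'\cap\Lambda^{-1}(\Lambda(p))$ isomorphically onto its image.

To see that the image is open, it is enough to show that it contains every $d'\in\Sol(d,\kappa)$ close to $d$, since $p$ is an arbitrary point of its fiber. The triangulation $\T$ is Delaunay for such $d'$. By Theorem~\ref{known}(b), $d'=u*d$ with $u$ small. As $\kappa(d')=\kappa$, the layout $F(d')$ is consistent. The points $F_{v_j}(d')$ span a positively oriented copy of the triangle $T_0$ of the metric $u*d_0$, where $u$ is restricted to $v_1,v_2,v_3$. The angles of this triangle are congruent modulo $2\pi$ to the total angles of $D'$ at the $v_j$. Together with (\ref{congr}), this gives $\kappa(u*d_0)\equiv\kappa(d_0)$. Since $u$ is small, the two vectors are equal. Since $d_0$ is non-degenerate, $u_{v_j}=0$ for all $j$. Hence $F_{v_j}(d')=f_{v_j}$, and (\ref{inverse}) defines a point $p'\in X'$ close to $p$. We have $\Theta(p')=d'$, and $\Lambda(p')=\Lambda(p)$ by (\ref{scaling}) and (\ref{product}). This proves (b).

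For (c), let $\dot u$ be in the kernel of the differential of the curvature at $d$, and put $d^t=(t\dot u)*d$. Then $\kappa(d^t)=\kappa+O(t^2)$, so the layout $F(d^t)$ is consistent up to $O(t^2)$. The previous argument now gives $\kappa((t\dot u)*d_0)=\kappa(d_0)+O(t^2)$. Hence $\dot u_{v_j}=0$ for all $j$. Let $p^t$ be given by (\ref{inverse}) for $d^t$. Its values at the $v_j$ and its products along the edges are those of $p$, up to $O(t^2)$. So its velocity at $t=0$ lies in the kernel of $d\Lambda$, and it vanishes if $p$ is infinitesimally rigid. The first coordinate of (\ref{inverse}) then gives $\dot u=0$.
\end{proof}

\begin{rmk}\label{genuine}
One round of starring replaces a corner of angle $\theta$ by corners of total angle $2\pi-\theta$, and two rounds give $2\pi+\theta$. Both totals exceed $\pi$. So every interior vertex of the original cap $D$ becomes a cone-point of angle at least $4\pi$. In the construction below the positions of these vertices determine the point of $Z$. Thus the deformations in Theorem~\ref{universal} move actual singularities, and not only marked points of angle $2\pi$.
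\end{rmk}

\subsection{From algebraic sets to caps}

The next lemma lets us build rigid quadrilaterals out of triangles.

\begin{lm}\label{wheel}
Let $q,p_1,p_2,p_3,p_4\in L$ have distinct directions that lie on a circle in this cyclic order. Suppose that $q',p'_1,\dots,p'_4\in L$ have the same products $\langle q,p_j\rangle$ and $\langle p_j,p_{j+1}\rangle$, with indices modulo $4$. Then a Lorentz transformation takes the first five vectors to the second five. In particular, they satisfy the same linear relations.
\end{lm}

\begin{proof}
After Lorentz transformations we have $q=q'=\widehat\infty$. Then $p_j=\lambda_j\widehat{\zeta_j}$ and $p'_j=\lambda_j\widehat{\zeta'_j}$, with the same $\lambda_j=\langle q,p_j\rangle$. The plane quadrilaterals $(\zeta_j)$ and $(\zeta'_j)$ have the same side lengths. The points $\zeta_1,\dots,\zeta_4$ lie on a line in this order, so one side is the sum of the other three. Hence the $\zeta'_j$ also lie on a line in this order, and the two quadrilaterals differ by a Euclidean motion.
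\end{proof}

\begin{proof}[Proof of Lemma~\ref{linkage}]
Write $Z\subset\R^r$ as the zero set of one real polynomial $Q$. The function $Q_\varepsilon(\xi)=\varepsilon^{\deg Q}Q(\xi/\varepsilon)$ is a polynomial in $\xi$ and $\varepsilon$. For $\varepsilon>0$ its zero set is $\varepsilon Z$.

\medskip
\emph{Step 1: linear equations in unit complex numbers.} In this step all unknowns are complex numbers of modulus one that are close to $1$. Put $\gamma=1+i$ and consider the equations
\begin{equation}\label{reversor}
\gamma z+\bar\gamma y=w+y',\qquad\gamma w+\bar\gamma y''=z^*+y.
\end{equation}
They describe two linked contraparallelograms, as in Kempe's reversor. We claim that they have a solution $(y,y',y'')$ if and only if $zz^*=w^2$, and that the solution is then unique and analytic in $z,z^*,w$.

Complex conjugation divides the left side of the first equation by $zy$ and the right side by $wy'$. Both sides are close to $2$, so $y'=zy/w$. After this substitution the equation reads
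$$\frac yw=M\Big(\frac zw\Big),\qquad\text{where }M(t)=\frac{1-\gamma t}{\bar\gamma-t}.$$
In the same way, the second equation is equivalent to $y''=z^*y/w$ and $y/w=M(w/z^*)$. The map $M$ is injective, preserves the unit circle and fixes $1$. The claim follows.

Start with unknowns $z_0,z_1,\dots,z_r$, normalized by $z_0=1$. Using copies of (\ref{reversor}), we can introduce the inverse $z^*$ of an unknown $z$ through $zz^*=z_0^2$. We can introduce the product $z''$ of $z$ and $z'$ through $zz'=w^2$ and $z''z_0=w^2$. So any finite set of Laurent monomials in $z_1,\dots,z_r$ can be represented by unknowns, and all new unknowns are analytic functions of $z_1,\dots,z_r$. Since $\im z=(z-z^{-1})/(2i)$, the condition $Q_\varepsilon(\im z_1,\dots,\im z_r)=0$ becomes one more homogeneous linear equation, in which $z_0$ carries the constant term.

We have obtained a complex matrix $C(\varepsilon)$, polynomial in $\varepsilon$, with the following property. Let $W$ be a small fixed neighbourhood of $\mathbf 1=(1,\dots,1)$ in the torus of unknowns with $z_0=1$. For small $\varepsilon>0$ the set
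$$K_\varepsilon=\{z\in W:C(\varepsilon)z=0\}$$
is isomorphic to $Z$, and it shrinks to $\mathbf 1$ as $\varepsilon\to0$. In particular, $C(0)\mathbf 1=0$. We append a row equal to minus the sum of all rows. This does not change $K_\varepsilon$, and now every column has sum zero.

\medskip
\emph{Step 2: a linkage with a planar graph.} Write the entry in row $a$ and column $j$ as
$$C_{aj}(\varepsilon)=b_{aj1}(\varepsilon)+b_{aj2}+b_{aj3}$$
with generic constants $b_{aj2},b_{aj3}\in\C$. Then at $\varepsilon=0$ any two of the numbers $b_{aj\nu}$ are linearly independent over $\R$.

On an oriented 2-sphere draw a node for each row and for each column. For each $(a,j,\nu)$ draw a simple arc from the node $j$ to the node $a$. Put the arcs in general position. Counting the crossings as vertices, we get a connected graph embedded in the sphere. Let $\Gamma$ be its dual. The faces of $\Gamma$ correspond to rows, columns and crossings.

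An edge of $\Gamma$ crosses exactly one arc $(a,j,\nu)$. Orient it from the right side of the arc to the left side, and assign to it the vector $b_{aj\nu}z_j$. These vectors add up to zero around a crossing face, and around a column face. Around the face of row $a$ they add up to $\pm(C(\varepsilon)z)_a$. So if $C(\varepsilon)z=0$, they are the edge vectors of a map $\zeta:V(\Gamma)\to\C$, which is unique up to translation.

In the face of each column $j$, add to $\Gamma$ a new vertex joined to all corners. Place it at $\zeta_{w_j}+h_jz_j$, where $w_j$ is a chosen corner and $h_j$ is a generic constant. Normalize by $\zeta_{w_0}=0$. Then the new edge $e_0$ at this corner of the face of column $0$ is pinned at the points $0$ and $h_0$. All edge lengths are positive for small $\varepsilon$, and they depend on $\varepsilon$ but not on $z$. Let $\zeta^0$ be the configuration for $\varepsilon=0$ and $z=\mathbf 1$. In $\zeta^0$ all new triangles and all crossing parallelograms are non-degenerate.

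Conversely, let $\varepsilon$ be small and let $\zeta$ be any configuration in a small fixed neighbourhood of $\zeta^0$, with these edge lengths and with $e_0$ pinned. The triangles in the face of column $j$ have the prescribed sides and orientations. So this face has the prescribed shape, rotated by some unit number $z_j$ close to $1$, and $z_0=1$. Each crossing face is a convex quadrilateral with equal opposite sides, hence a parallelogram. Therefore all edges crossing the arc $(a,j,\nu)$ have the vector $b_{aj\nu}z_j$. The row faces now give $C(\varepsilon)z=0$.

The correspondence between $z$ and $\zeta$ is linear in both directions. So for small $\varepsilon>0$ the set $K_\varepsilon$ is isomorphic to an open subset of the space of all configurations of $\Gamma$ with the given lengths and with $e_0$ pinned. This subset shrinks to $\zeta^0$ as $\varepsilon\to0$.

\medskip
\emph{Step 3: the cap.} Put a vertex $\phi$ in each face of $\Gamma$ and join it to all corners. Each edge $vw$ of $\Gamma$ now lies in two triangles $vw\phi$ and $vw\phi'$. Put a vertex $c$ on the edge, so that these become quadrilaterals $vcw\phi$ and $vcw\phi'$. In each quadrilateral put a vertex $q$ and join it to the four corners. We call the resulting four triangles a \emph{wheel}. The wheels triangulate the sphere. Remove the triangle $qv\phi$ from one of the wheels at $e_0$. What remains is the cap $D$.

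To a configuration $\zeta$ assign the realization $p(\zeta)$ given by
$$p_v=\widehat{\zeta_v},\qquad p_\phi=\widehat\infty,\qquad p_c=\widehat{\zeta_c},\qquad p_q=\widehat{\zeta_q},\qquad\text{where }\ \zeta_c=\frac{\zeta_v+\zeta_w}{2},\quad\zeta_q=\frac{3\zeta_v+\zeta_w}{4}.$$
Put $p^0=p(\zeta^0)$. If $e_0$ is pinned, then $p(\zeta)\in X$. The vector $\Lambda(p(\zeta))$ depends only on the edge lengths of $\zeta$.

Let $p'$ be any realization in the fiber of $p(\zeta)$. In every wheel of $p(\zeta)$, the directions of $q,c,w,\phi,v$ lie on a circle in this cyclic order. By Lemma~\ref{wheel}, each wheel of $p'$ is a Lorentz image of the same wheel of $p(\zeta)$. The five vectors of a wheel are linear combinations of any three of them. So $p'$ agrees with $p(\zeta)$ on the wheel containing $\partial D$. Moreover, at every edge $vw$ of $\Gamma$, the vectors $p'_\phi$ and $p'_{\phi'}$ are the same linear combination of $p'_v,p'_c,p'_w$, so they are equal. Passing from face to face, we get $p'_\phi=\widehat\infty$ for all $\phi$.

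It follows that $p'_v=\widehat{\zeta'_v}$ for a configuration $\zeta'$ of $\Gamma$ with $e_0$ pinned. The wheels preserve $\langle p_v,p_w\rangle$, so $\zeta'$ has the same edge lengths as $\zeta$. Finally, $p'_c$ and $p'_q$ are determined by $p'_v,p'_w,p'_\phi$, so $p'=p(\zeta')$.

Thus $\zeta\mapsto p(\zeta)$ is an isomorphism from the configuration space of the pinned linkage onto a fiber. Together with Steps 1 and 2, this proves the lemma.
\end{proof}

\subsection{Stacked caps}

\begin{proof}[Proof of Lemma~\ref{stacked}]
We use the familiar fact that a nearly flat vertex of degree three has two nearby positions. Start with a triangle. Insert $n$ vertices one after another, each time joining the new vertex $q$ to the corners $a,b,c$ of a face. Let $p^0$ be any realization whose directions are distinct and lie on one circle.

For $p\in X$ and each inserted vertex $q$, write
\begin{equation}\label{twopos}
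p_q=\lambda_ap_a+\lambda_bp_b+\lambda_cp_c+\mu\,\eta,
\end{equation}
where $\eta$ is orthogonal to $p_a,p_b,p_c$ and $\langle\eta,\eta\rangle=-1$. The vertices $a,b,c,q$ are pairwise adjacent. So $\lambda_a,\lambda_b,\lambda_c$ and $\mu^2$ are continuous functions of $\Lambda(p)$. For $p^0$ all $\mu$ vanish. For a generic $p$ near $p^0$ none of them does.

Take such a $p$ and rebuild it by (\ref{twopos}) in the order of insertion, choosing the sign of $\mu$ freely at each step. This gives $2^n$ distinct collections of null vectors with the same products along the edges. By induction, all of them tend to $p^0$ as $p\to p^0$. In particular, they are realizations. In each of them $p_a,p_b,p_c,p_q$ are linearly independent at every step. So they are infinitesimally rigid, by (\ref{tripod}) and induction.
\end{proof}

\subsection{An explicit example}\label{example}

We end with a small counterexample to the finiteness conjecture that does not use the lemmas of this section. It is a variant of the bubbling construction for branched projective structures; see \cite{GKM}.

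Glue twenty equilateral triangles with angles $4\pi/5$ in the pattern of the icosahedron. This metric also appears in \cite[Table 1]{IPW}. All its cone angles are $4\pi$, so its holonomy is trivial and every vertex $a$ has a well-defined position $f_a\in\Sp^2$. Choose an edge $vw$. Take an isosceles triangle close to the equilateral ones, whose base has the length of $vw$ and whose base angles are irrational multiples of $\pi$. Double this triangle. Slit the first surface along $vw$ and the second along the base, and glue them together along the slits.

The result is a sphere with 13 cone-points, none of which has angle $2\pi$. All angles $\alpha_{T,j}$ are close to $\pi/10$, so the triangulation is strictly Delaunay.

Let $M_t$ be the rotation of $\Hy^3$ by a small angle $t$ about the line $f_vf_w$. In the icosahedral part replace each $f_a$ by $M_t(f_a)$, and leave the doubled triangle unchanged. The corresponding Lorentz transformation fixes $(1,f_v)$ and $(1,f_w)$. By (\ref{product}), this change is a vertex scaling with $u_v=u_w=0$. The angle sums in the icosahedral part are multiples of $2\pi$ that depend continuously on $t$, so the curvature is constant. The third vertex of a triangle at $vw$ moves, so different small $t$ give different metrics. By Lemma~\ref{mobius}(b), no two of them are M\"obius equivalent.

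\end{document}
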